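\documentclass[11pt, a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Asymptotically harmonic manifolds]{Asymptotically harmonic manifolds without curvature assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knieper and Peyerimhoff showed that rank one, the Anosov property, Gromov hyperbolicity and purely exponential volume growth of rate $h$ are equivalent for an asymptotically harmonic manifold with horospheres of mean curvature $h$, provided that $R$ and $\nabla R$ are bounded. We prove this theorem with no curvature assumption. In fact, each of the four properties forces the curvature tensor and all its covariant derivatives to be bounded. We also show that they are equivalent to the visibility axiom, and to the existence of a single geodesic which does not lie in an unbounded connected family of bi-asymptotic geodesics.
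\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(X,g)$ is a complete, simply connected Riemannian manifold of dimension $n=m+1\ge2$ without conjugate points. We write $\pi:SX\to X$ for the unit tangent bundle, $\phi^t$ for the geodesic flow, $c_v(t)=\pi\phi^tv$, and $b_v=\lim_{t\to\infty}(d(c_v(t),\cdot)-t)$ for the Busemann function of $v\in SX$.

Let $A_v$, $S_{v,r}$, $U_{v,r}$ be the orthogonal Jacobi tensors along $c_v$ with
\begin{gather*}
A_v(0)=0,\quad A_v'(0)=\id,\\
S_{v,r}(0)=U_{v,r}(0)=\id,\quad S_{v,r}(r)=0,\quad U_{v,r}(-r)=0.
\end{gather*}
As $r\to\infty$, the last two converge to the stable and unstable tensors $S_v$ and $U_v$. Put $S(v)=S_v'(0)$, $U(v)=U_v'(0)$ and $D(v)=U(v)-S(v)$. The following two notions go back to Ledrappier \cite{Le} and Knieper \cite{Kn2}.

\begin{dfn}
$X$ is {\em asymptotically harmonic} if $\tr U(v)$ is a constant $h\ge0$ on $SX$. It has {\em rank one} if $\det D(v)\ne0$ for at least one $v\in SX$.
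\end{dfn}

Our main tool is the area which a horoball cuts out of a horosphere. For $v\in SX$ let
$$
\cH_v=b_v^{-1}(0),\qquad w_v=b_v+b_{-v}\ge0,\qquad V_v(s)=\area\big(\cH_v\cap\{w_v\le s\}\big).
$$

\begin{theorem}\label{thm:const}
Let $X$ be asymptotically harmonic. Then $\det D$ is constant on $SX$. If $X$ has rank one, then $D\ge\rho\cdot\id$ for some $\rho>0$, and the function $V_v$ is finite and independent of $v$.
\end{theorem}

The statements about $D$ were known in negative curvature bounded away from zero \cite{HKS}, in the presence of a compact quotient \cite{Zi}, and when $\|R\|$ and $\|\nabla R\|$ are bounded \cite[Thm.~1.3]{KP1}. The proof in \cite{KP1} compares the Jacobi equations along asymptotic geodesics, which is where the bounds enter. We compare the areas $V_v$ instead, and read off $\det D(v)$ from their behaviour at $s=0$.

Our second result says that, in rank one, the curvature hypotheses of \cite{KP1} always hold.

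\begin{theorem}\label{thm:curv}
Let $X$ be asymptotically harmonic of rank one. Then $\sup_X\|\nabla^kR\|<\infty$ for every $k\ge0$.
\end{theorem}

For the last theorem we recall some terminology. The Anosov property refers to the Sasaki metric. $X$ is {\em Gromov hyperbolic} if, for some $\delta$, each side of each geodesic triangle lies within distance $\delta$ of the union of the other two. It has {\em purely exponential volume growth of rate $h$} if $h>0$ and, for each $p$, the function $e^{-hr}\vol B_r(p)$ lies between two positive constants for $r\ge1$. It satisfies the {\em visibility axiom} \cite{EO} if, for each $p$, the angle which a geodesic segment subtends at $p$ tends to zero as the distance of the segment from $p$ tends to infinity. Finally, $c_u$ is {\em bi-asymptotic} to $c_v$ if $b_u-b_v$ and $b_{-u}-b_{-v}$ are constant. In an asymptotically harmonic manifold, these geodesics are parametrized by the set
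$$
P_v=\cH_v\cap\{w_v=0\}.
$$

\begin{theorem}\label{thm:equiv}
For every asymptotically harmonic manifold $X$ the following are equivalent.
\begin{itemize}
\item[(a)] $X$ has rank one.
\item[(b)] The geodesic flow of $X$ is Anosov.
\item[(c)] $X$ is Gromov hyperbolic.
\item[(d)] $X$ has purely exponential volume growth of rate $h$.
\item[(e)] $X$ satisfies the visibility axiom.
\item[(f)] For some $v\in SX$, the connected component of $\pi v$ in $P_v$ is bounded.
\end{itemize}
\end{theorem}

The equivalence of (a)--(d) is due to Knieper \cite{Kn2} for harmonic manifolds, to Zimmer \cite{Zi} when there is a compact quotient, and to Knieper and Peyerimhoff \cite[Thm.~1.5]{KP1} when $\|R\|$ and $\|\nabla R\|$ are bounded. The same two bounds are assumed in the recent extension by Knieper, Park and Peyerimhoff \cite{KPP} to flow invariant horospherical mean curvature. Theorem \ref{thm:equiv} does not even assume a lower bound on the scalar curvature.

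By (f), one geodesic which is bi-asymptotic only to itself already makes $X$ Gromov hyperbolic, with bounded geometry. Moreover, by Theorem \ref{thm:curv}, the results of \cite{KP2} on visibility measures and the Dirichlet problem at infinity hold for all asymptotically harmonic manifolds of rank one.

We do not decide whether $h>0$ alone implies (a). For harmonic manifolds with a compact quotient this was recently shown by Wan \cite{Wa}. Nor do we decide whether all asymptotically harmonic manifolds are harmonic, and we obtain no curvature bound when (a) fails.

Theorem \ref{thm:const} is proved in Section \ref{sec:const}. In Section \ref{sec:curv} we use horospherical waves to bound the heat kernel on the diagonal from below in terms of $V_v$. The bound is sharp to leading order for small times, and so its next term bounds the scalar curvature. Theorem \ref{thm:equiv} is proved in Section \ref{sec:equiv}.

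\section{Asymptotically harmonic manifolds: general results}

From here on $X$ is asymptotically harmonic.

\subsection{Jacobi tensors and Busemann functions}

The following standard facts need no curvature bound (see \cite{Kn1}). The symmetric operators $U_{v,r}'(0)$ decrease in $r$, we have $S(v)=-U(-v)\le U(v)$, and $S$ and $U$ solve the Riccati equation $Y'+Y^2+R(\cdot,c_v')c_v'=0$ along $c_v$. Hence $\det U_v(t)=e^{ht}$, $\det S_v(t)=e^{-ht}$, and
\begin{equation}\label{eq:basic}
D(v)\ge0,\qquad\tr D(v)=2h,\qquad\Ric(v,v)=-\tr U(v)^2.
\end{equation}
The Wronskian $U_v^*(t)D(\phi^tv)S_v(t)$ is constant, so that (cf.\ \cite{HKS})
\begin{equation}\label{eq:flow}
\det D(\phi^tv)=\det D(v)=\det D(-v).
\end{equation}
With $M_v(t)=\int_0^t(U_v^*U_v)^{-1}$, reduction of order gives $A_v=U_vM_v$ and $M_v(t)^{-1}=U(v)-S_{v,t}'(0)$. Therefore
\begin{equation}\label{eq:density}
e^{-ht}\det A_v(t)=\det M_v(t)\nearrow\frac1{\det D(v)}\in(0,\infty]\qquad(t\to\infty).
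\end{equation}

Let $\cB$ be the set of smooth functions $f$ on $X$ with $\|\nabla f\|=1$ and $\Delta f=h$, where $\Delta=\dv\nabla$. The next lemma is essentially known (cf.\ \cite{RS,Zi,KP1}).

\begin{lemma}\label{lem:bus}
The maps $S$ and $U$ are continuous, and the following hold.
\begin{itemize}
\item[(i)] Each $b_v$ lies in $\cB$. If $f\in\cB$, $q\in X$ and $u=-\nabla f(q)$, then $f-f(q)=b_u$, and the Hessian of $f$ on $u^\perp$ is $-S(u)$.
\item[(ii)] If $v_j\to v$ and $t_j\to\infty$, then $d(c_{v_j}(t_j),\cdot)-t_j$ and $b_{v_j}$ converge to $b_v$ locally uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\|U_{u,r}'(0)-U(u)\|\le\tr U_{u,r}'(0)-h$, and this tends to zero locally uniformly in $u$ by Dini's theorem. So $U$ and $S$ are continuous.

The Hessian of $d(y,\cdot)$ on the orthogonal complement of its gradient $u$ is $U_{u,r}'(0)$, where $r=d(y,\cdot)$. If $y_j\to\infty$, a subsequence of the functions $d(y_j,\cdot)$, normalized by additive constants, therefore converges locally in $C^1$, and then also in $C^2$. The limit $f$ has Hessian $U(\nabla f)$, and it lies in $\cB$ by elliptic regularity. This applies in particular to $b_v$.

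Now let $f\in\cB$ be arbitrary and $u=-\nabla f(q)$. The gradient lines of $f$ are geodesics, so $f(c_u(t))=f(q)-t$. Since $f$ is $1$-Lipschitz, $f-f(q)\le b_u$. The difference is harmonic and vanishes at $q$, hence everywhere. This proves (i). Every subsequential limit of $d(c_{v_j}(t_j),\cdot)-t_j$ has value $0$ and gradient $-v$ at $\pi v$, so it equals $b_v$. The claim on $b_{v_j}$ follows by a diagonal argument.
\end{proof}

For $f\in\cB$ let $\Phi^f_t$ be the flow of $-\nabla f$. It permutes the level sets of $f$ and multiplies their area by $e^{-ht}$. Its differential on $u^\perp$, where $u=-\nabla f(q)$, is $S_u(t)$. For a second function $f_1\in\cB$,
\begin{equation}\label{eq:mono}
f_1+f\ \text{is nonincreasing and}\ f_1-f\ \text{is nondecreasing along}\ \Phi^f.
\end{equation}

\subsection{Estimates for $S_v$ and $U_v$}

The following is a version of Bolton's lemma \cite[Lemma 2]{Bo} in which the identity $\tr D=2h$ replaces the curvature bound.

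\begin{lemma}\label{lem:jac}
Let $\det D(v)\ge\alpha>0$, and put $\rho=\alpha(2h)^{2-n}$ and $a=\sqrt{2h/\rho}$. Then $D(v)\ge\rho\cdot\id$, and for $t\ge0$ and $x\in v^\perp$,
$$
\|S_v(t)\|\le ae^{-\rho t/2},\qquad a^{-1}e^{\rho t/2}\|x\|\le\|U_v(t)x\|\le ae^{ht}\|x\|.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:basic} and \eqref{eq:flow}, the eigenvalues of $D$ along $c_v$ lie in $[\rho,2h]$. The Riccati equation gives $D'=S^2-U^2$. Hence $\langle DJ,J\rangle'=-\|DJ\|^2$ if $J'=SJ$, and $\langle DJ,J\rangle'=\|DJ\|^2$ if $J'=UJ$. Now integrate, using $\rho\langle DJ,J\rangle\le\|DJ\|^2\le2h\langle DJ,J\rangle$.
\end{proof}

\begin{cor}\label{cor:contr}
Let $f\in\cB$ and $f(x)=f(y)$. Suppose that $x$ and $y$ are joined by a curve $\sigma$ of length at most $\ell$ along which $\det D(\nabla f)\ge\alpha>0$. Then
$$
d(\Phi^f_tx,\Phi^f_ty)\le a\ell e^{-\rho(t-\ell)/2}\qquad\text{for }t\ge\ell.
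$$
\end{cor}

\begin{proof}
Put $t(s)=t+f(\sigma(s))-f(x)\ge t-\ell$. The curve $s\mapsto\Phi^f_{t(s)}\sigma(s)$ lies in a level set of $f$. Its velocity is obtained by applying $S_{-\nabla f}(t(s))$ to the component of $\sigma'(s)$ orthogonal to $\nabla f$.
\end{proof}

\subsection{A mean value inequality}

All geodesics of $X$ are minimizing. By Croke's inequality \cite[Thm.~11]{Cr}, every smooth compact domain $\Omega\subset X$ therefore satisfies $\area(\partial\Omega)^n\ge c(n)\vol(\Omega)^{n-1}$. This gives the Faber--Krahn inequality $\lambda_1(\Omega)\ge c'(n)\vol(\Omega)^{-2/n}$. By \cite[Thm.~15.1]{Gr}, nonnegative subsolutions $u$ of the heat equation then satisfy
$$
u(r^2,x)^2\le C(n)r^{-n-2}\int_0^{r^2}\!\!\int_{B_r(x)}u^2 .
$$
Taking $u=e^{-\lambda t}\varphi$, where $\varphi\ge0$ is smooth, $\lambda\ge0$ and $\Delta\varphi\ge-\lambda\varphi$, we obtain
\begin{equation}\label{eq:mean}
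\varphi(x)^2\le C(n)e^{2\lambda r^2}r^{-n}\int_{B_r(x)}\varphi^2 .
\end{equation}

\section{The functions $\det D(v)$ and $V_v$ do not depend on $v$}\label{sec:const}

When $v$ is fixed we write $f=b_v$, $\bar f=b_{-v}$ and $w=w_v=f+\bar f$. The function $w$ is $2$-Lipschitz, vanishes on $c_v$, and does not change when $v$ is replaced by $\pm\phi^tv$. The horospheres $\cH_{\pm\phi^tv}$ are the level sets of $f$ and of $\bar f$.

\subsection{$V_v$ is constant along the geodesic flow}

\begin{lemma}\label{lem:conn}
For all $v\in SX$ and $s>0$, the set $\cH_v\cap\{w<s\}$ is connected.
\end{lemma}

\begin{proof}
This set is the increasing union of the sets $\cH_v\cap B_{r+s}(c_v(-r))$, $r>0$. Each component of such a set contains a local minimum $x$ of the restriction of $d(c_v(-r),\cdot)$ to $\cH_v$. The geodesic from $c_v(-r)$ to $x$ is normal to $\cH_v$, so it is a flow line of $\Phi^f$. The flow line through $c_v(-r)$ is $c_v$. Hence $x=\pi v$, and there is only one component.
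\end{proof}

If $\det D(v)>0$, then $w|_{\cH_v}$ has a nondegenerate minimum at $\pi v$ with Hessian $D(v)$. By Lemma \ref{lem:conn}, the sets $\cH_v\cap\{w\le s\}$ are then compact for small $s$ and shrink to $\pi v$ as $s\to0$. If $\kappa_m$ denotes the volume of the unit ball in $\R^m$, it follows that
\begin{equation}\label{eq:Vsmall}
V_v(s)\sim\frac{\kappa_m(2s)^{m/2}}{\sqrt{\det D(v)}}\qquad(s\to0).
\end{equation}

The divergence free field $\nabla f-\nabla\bar f$ in the next proof was used by Kim and Park \cite{KiPa} to study intersections of horospheres in asymptotically harmonic visibility manifolds.

\begin{prop}\label{prop:flow}
Suppose that $\Sigma=\cH_v\cap\{w\le s_0\}$ is compact. Then $V_{\pm\phi^tv}(s)=V_v(s)$ for all $s<s_0$ and $t\in\R$.
\end{prop}

\begin{proof}
By \eqref{eq:mono}, the set $Z=\{w\le s_0\}$ is forward invariant under $\Phi^f$ and $\Phi^{\bar f}$. Let $x\in Z$. If $f(x)\ge0$, then $\Phi^f$ carries $x$ to $\Sigma$ in time $f(x)$. If $f(x)<0$, then $\Phi^{\bar f}$ carries $x$ in time $\bar f(x)\le|f(x)|+s_0$ to a point where $\bar f=0$, and hence $f\ge0$. On the way it crosses $\Sigma$. Thus $d(x,\Sigma)\le|f(x)|+s_0$, and $f$ and $\bar f$ are proper on $Z$.

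Let $\beta=\langle\nabla f,\nabla\bar f\rangle$, and let $\psi\in C^\infty(\R)$ vanish on $[s_0,\infty)$. The field $\psi(w)(\nabla f-\nabla\bar f)$ is divergence free. For $\tau+\tau'>s_0$, its support meets $\{f\le\tau,\ \bar f\le\tau'\}$ in a compact set which avoids the corner $\{f=\tau,\ \bar f=\tau'\}$. The divergence theorem gives
$$
\int_{\{f=\tau\}}\psi(w)(1-\beta)=\int_{\{\bar f=\tau'\}}\psi(w)(1-\beta).
$$
So both sides equal a number $J(\psi)$ which is independent of $\tau$ and $\tau'$.

Put $I(\tau,\psi)=\int_{\{f=\tau\}}\psi(w)$. Since $\langle\nabla w,\nabla f\rangle=2-(1-\beta)$, we have
$$
\partial_\tau I(\tau,\psi)=hI(\tau,\psi)+2I(\tau,\psi')-J(\psi').
$$
With $\psi_t=\psi(\cdot+2t)$ for $t\ge0$, this yields
$$
\frac d{dt}\Big(e^{ht}I(\tau-t,\psi_t)\Big)=e^{ht}J(\psi_t').
$$
As $w\ge0$, we have $\psi_t(w)=0$ for $t\ge s_0/2$. Therefore
$$
I(\tau,\psi)=-\int_0^{s_0/2}e^{ht}J(\psi_t')\,dt .
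$$
The right hand side does not depend on $\tau$ and is symmetric in $f$ and $\bar f$. Now let $\psi$ tend to the characteristic function of $(-\infty,s]$.
\end{proof}

Without curvature bounds, a set of small area could be long. The mean value inequality excludes this for the sets at hand.

\begin{lemma}\label{lem:thin}
Let $\det D(v)>0$. There is a constant $C$ such that, for all small $\epsilon>0$ and all $x\in X$,
$$
w(x)<\epsilon\quad\Longrightarrow\quad d\big(x,c_v(\bar f(x))\big)\le C\sqrt\epsilon .
$$
\end{lemma}

\begin{proof}
Fix $s_0>0$ as in Proposition \ref{prop:flow}, and let $\epsilon+2\sqrt\epsilon<s_0$. For $\tau\in\R$ put
$$
K=\{\bar f=\tau,\ w<\epsilon\},\qquad E=\{|\bar f-\tau|<\sqrt\epsilon,\ w<s_0\}.
$$
The function $\varphi=e^{-w/\epsilon}$ satisfies $\Delta\varphi\ge-(2h/\epsilon)\varphi$. For $x\in K$, the ball $B_{\sqrt\epsilon}(x)$ lies in $E$, and by \eqref{eq:mean} the integral of $\varphi^2$ over it is at least $c(n,h)\epsilon^{n/2}$. On the other hand, the coarea formula, Proposition \ref{prop:flow} and \eqref{eq:Vsmall} give
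$$
\int_E\varphi^2=2\sqrt\epsilon\int_{[0,s_0)}e^{-2s/\epsilon}\,dV_v(s)\le C'\epsilon^{n/2}.
$$
So a $2\sqrt\epsilon$-separated subset of $K$ has at most $N$ points, with $N$ independent of $\tau$ and $\epsilon$. By Lemma \ref{lem:conn}, $K$ is connected. Its diameter is therefore at most $4N\sqrt\epsilon$, and it contains $c_v(\tau)$.
\end{proof}

\subsection{$V_v$ is constant along stable manifolds}

Call $s>0$ {\em admissible} for $v$ if there are $s_0>s$ and $\ell,\alpha,t_0>0$ with the following two properties.
\begin{itemize}
\item The set $\cH_v\cap\{w\le s_0\}$ is compact.
\item Every $x$ with $w(x)\le s$ and $f(x)\le-t_0$ is joined to $c_v(\bar f(x))$ by a curve of length at most $\ell$ along which $\det D(\nabla\bar f)\ge\alpha$.
\end{itemize}

\begin{lemma}\label{lem:adm}
If $\det D(v)>0$, then all small $s>0$ are admissible for $v$.
\end{lemma}

\begin{proof}
Let $\alpha=\frac12\det D(v)$. Choose $s_0$ so small that $\Sigma=\cH_v\cap\{w\le s_0\}$ is compact and $\det D(\nabla\bar f)\ge\alpha$ on $\Sigma$. Every point of $\{w\le s_0,\ f\le0\}$ lies on a flow line of $\Phi^{\bar f}$ which crosses $\Sigma$, as we saw in the proof of Proposition \ref{prop:flow}. By \eqref{eq:flow}, $\det D(\nabla\bar f)\ge\alpha$ on this whole set. If $s$ is small, $w(x)\le s$ and $f(x)\le-1$, then by Lemma \ref{lem:thin} the segment from $x$ to $c_v(\bar f(x))$ is so short that it lies in this set.
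\end{proof}

\begin{prop}\label{prop:stable}
Let $b_v=b_{v'}$ and $d(c_v(t),c_{v'}(t))\to0$ as $t\to\infty$. If $s$ is admissible for $v$ and for $v'$, then $V_v(s)=V_{v'}(s)$.
\end{prop}

\begin{proof}
Let $f(x)=-t$ and $w_v(x)\le s$, and put $y=\Phi^{\bar f}_{t/2}x$. By Corollary \ref{cor:contr}, the distance from $y$ to $c_v(\bar f(x)-t/2)$ tends to zero as $t\to\infty$, uniformly in $x$. Since $\bar f(x)-t/2\ge t/2$, the same holds for the distance from $y$ to $c_{v'}(\R)$. Hence $w_{v'}(y)\to0$ uniformly.

By \eqref{eq:mono}, the function $w_{v'}-w_v=b_{-v'}-\bar f$ is nondecreasing along $\Phi^{\bar f}$. So
$$
w_{v'}(x)-w_v(x)\le w_{v'}(y)-w_v(y)\le w_{v'}(y).
$$
Given $\epsilon>0$, we conclude that $V_{\phi^tv}(s)\le V_{\phi^tv'}(s+\epsilon)$ for large $t$. For small $\epsilon$, Proposition \ref{prop:flow} turns this into $V_v(s)\le V_{v'}(s+\epsilon)$. Let $\epsilon\to0$ and interchange $v$ and $v'$.
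\end{proof}

\subsection{$\det D(v)$ is constant on $SX$}\label{sec:detD}

Suppose that $\det D(v)>0$, and let $p=\pi v$. For $q\in\cH_v$ close to $p$ put $v'=-\nabla b_v(q)$. Then $b_{v'}=b_v$ and $\det D(v')>0$, and $d(c_v(t),c_{v'}(t))\to0$ by Corollary \ref{cor:contr}. By Lemma \ref{lem:adm} and Proposition \ref{prop:stable}, $V_v=V_{v'}$ near $0$. Hence $\det D(v)=\det D(v')$ by \eqref{eq:Vsmall}. Together with \eqref{eq:flow}, this shows that for each $f\in\cB$ the continuous function $\det D(\nabla f)$ is locally constant wherever it is positive. It is therefore constant on $X$.

Next let $u\in S_pX$ be close to $-v$. The restriction of $b_{-v}$ to $\cH_v$ has a strict local minimum at $p$. By Lemma \ref{lem:bus}(ii), the restriction of $b_u$ has a local minimum at some point $q$, and there $\nabla b_u=\pm\nabla b_v$. The plus sign would give $u=v$ by Lemma \ref{lem:bus}(i). Thus
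\begin{equation}\label{eq:join}
\nabla b_u(q)=-\nabla b_v(q),
\end{equation}
and so $\det D(u)=\det D(v)$. The same argument applies to $-v$. Hence $\det D$ is locally constant on $S_pX$ wherever it is positive, and therefore constant on $S_pX$. By Lemma \ref{lem:bus}(i), every unit vector has the form $-\nabla b_u(q)$ with $u\in S_pX$. So $\det D$ is a constant on $SX$, which we denote by $D_0$.

\subsection{$V_v$ is constant on $SX$}\label{sec:hyp}

Assume now that $X$ has rank one, that is, $D_0>0$. Lemma \ref{lem:jac} applies to all vectors with $\alpha=D_0$. It gives $a^{-2}e^{-2ht}t\le M_v(t)\le a^2t$. Since $A_v=U_vM_v$ and $M_v$ is increasing, we obtain the following, using also \eqref{eq:density}. For each $\ell$, the maps $\exp_x$ are bi-Lipschitz on balls of radius $\ell$, uniformly in $x$. Moreover, there is a constant $C$ such that for $t\ge1$
\begin{equation}\label{eq:growth}
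\|A_v(t)^{-1}\|\le Ce^{-\rho t/2},\qquad\det A_v(t)\ge C^{-1}e^{ht},\qquad\vol B_t(x)\le Ce^{ht}.
\end{equation}

\begin{prop}\label{prop:hyp}
If $X$ has rank one, then it satisfies the visibility axiom and is Gromov hyperbolic.
\end{prop}

\begin{proof}
Let $\sigma$ be a geodesic segment at distance $\ell\ge1$ from $p$, parametrized by arc length with $\sigma(0)$ closest to $p$. Then
$$
d(p,\sigma(s))\ge\max\{\ell,|s|-\ell\}\ge(\ell+|s|)/3 .
$$
By \eqref{eq:growth}, the radial projection of $\sigma$ to $S_pX$ has length at most $12C\rho^{-1}e^{-\rho\ell/6}$. This proves visibility, uniformly in $p$. If $p$ lies on one side of a triangle and not on the other two, then one of those two subtends an angle of at least $\pi/2$ at $p$. It therefore passes within a uniform distance $\delta$ of $p$.
\end{proof}

\begin{lemma}\label{lem:delta}
Suppose that, for all large $t$, the point $c_v(\tau)$ lies within distance $\delta$ of one of the two segments from $x$ to $c_v(\pm t)$. Then
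$$
d(x,c_v(\tau))\le2\delta+\max\{b_v(x)+\tau,\ b_{-v}(x)-\tau\}.
$$
\end{lemma}

\begin{proof}
If $y$ lies on the segment from $x$ to $c_v(\pm t)$ and $d(y,c_v(\tau))\le\delta$, then $d(x,y)\le d(x,c_v(\pm t))-(t\mp\tau)+\delta$. Let $t\to\infty$. (The rank plays no role here.)
\end{proof}

In rank one we may take $\tau=b_{-v}(x)$ and obtain
\begin{equation}\label{eq:proper}
d\big(x,c_v(b_{-v}(x))\big)\le2\delta+w_v(x)\qquad\text{for all $v$ and $x$}.
\end{equation}
So $V_v$ is finite, and every $s>0$ is admissible for every $v$. By Propositions \ref{prop:flow} and \ref{prop:stable} and Corollary \ref{cor:contr}, $V_{\pm\nabla b_v(q)}=V_v$ for all $q\in X$. By \eqref{eq:join}, $v\mapsto V_v$ is locally constant on $S_pX$, and as before it is constant on $SX$. This completes the proof of Theorem \ref{thm:const}. \qed

\section{Rank one implies bounded curvature}\label{sec:curv}

In this section $X$ has rank one, and $V$ is the common function $V_v$. If $n=2$, the curvature is $-h^2$ by \eqref{eq:basic}, so we assume $n\ge3$.

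Fix $p\in X$. Let $r=d(p,\cdot)$, let $\theta$ be the standard measure on $S_pX$, and let $\omega$ be its total mass. Put
$$
\cA_t=\{t\le r\le t+1\},\qquad d\nu=e^{-hr}d\!\vol .
$$
By \eqref{eq:density} and Dini's theorem, the density of $\nu$ with respect to $dr\,d\theta$ tends to $1/D_0$ uniformly as $r\to\infty$. In particular, $\nu(\cA_t)\to\omega/D_0$.

\subsection{The distribution of Busemann functions at distant points}

For $x\in X$ and $v\in S_pX$ let $Q_x(v)=b_v(x)+r(x)\ge w_v(x)$. Define a measure $\gamma_x$ on $[0,\infty)$ by
$$
\int\varphi\,d\gamma_x=e^{hr(x)}\int_{S_pX}\varphi(Q_x(v))\,d\theta(v).
$$

\begin{prop}\label{prop:gamma}
For every continuous $\varphi:[0,\infty)\to\R$ with compact support,
$$
\lim_{t\to\infty}\int_{\cA_t}\Big|\int\varphi\,d\gamma_x-D_0\int\varphi\,dV\Big|^2d\nu(x)=0 .
$$
\end{prop}

\begin{proof}
We first prove the assertion for $\varphi(s)=e^{-zs}$ with $z>h$. Write
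$$
k(x)=\int e^{-zs}\,d\gamma_x(s),\qquad\Lambda=\int e^{-zs}\,dV(s).
$$

{\em Step 1: The mean of $k$.} We claim that $\Lambda<\infty$ and
\begin{equation}\label{eq:cap}
\int_{\cA_t}e^{-zQ_x(v)}\,dx\to\Lambda\qquad\text{uniformly in }v\in S_pX .
\end{equation}
Lemma \ref{lem:delta} with $\tau=r(x)\ge b_{-v}(x)$ gives
\begin{equation}\label{eq:Q}
d\big(x,c_v(r(x))\big)\le2\delta+Q_x(v).
\end{equation}
Let $\bar f=b_{-v}$ and $\cA_t'=\{t\le\bar f\le t+1\}$. By the coarea formula, $\int_{\cA_t'}e^{-zw_v}=\Lambda$. By \eqref{eq:proper} and \eqref{eq:Q}, the integrands here and in \eqref{eq:cap} are at most $Ce^{-zd(x,c_v(t))}$. Since $z>h$, \eqref{eq:growth} shows that both integrals are finite, and that the complement of $B_\ell(c_v(t))$ contributes at most $\eta(\ell)$ to each, where $\eta(\ell)\to0$ as $\ell\to\infty$.

For fixed $\ell$ and $x\in B_\ell(c_v(t))$, apply Corollary \ref{cor:contr} to $x$ and $c_v(\bar f(x))$. This gives
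$$
0\le Q_x(v)-w_v(x)=r(x)-\bar f(x)\le d\big(\Phi^{\bar f}_{\bar f(x)}x,p\big)\le\epsilon_t
$$
with $\epsilon_t\to0$. Within this ball, $\cA_t$ and $\cA_t'$ thus differ only in two $\bar f$-slabs of width $\epsilon_t$, over which $e^{-zw_v}$ has integral $2\epsilon_t\Lambda$. This proves \eqref{eq:cap}. By Fubini's theorem,
\begin{equation}\label{eq:first}
\int_{\cA_t}k\,d\nu\to\omega\Lambda .
\end{equation}

{\em Step 2: The energy of $k$.} By \eqref{eq:Q} and \eqref{eq:growth}, for $r(x)\ge1$ we have
$$
k(x)\le C\int_{\cA_{r(x)}}e^{-zd(x,y)}\,dy\le C'.
$$
Now $k=e^{-(z-h)r}u$, where $u=\int e^{-zb_v}d\theta(v)$ satisfies $\|\nabla u\|\le zu$ and $\Delta u=z(z-h)u$. So $\nabla k$ is also bounded on $\{r\ge1\}$, and
$$
\Delta k+2(z-h)\partial_rk+(z-h)(\Delta r-h)k=0 .
$$
From this equation one computes
$$
\dv\Big(e^{-hr}\big(k\nabla k+(z-\tfrac h2)k^2\nabla r\big)\Big)=e^{-hr}\Big(\|\nabla k\|^2+\tfrac h2(\Delta r-h)k^2\Big).
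$$
Integrate over $\{1\le r\le t\}$. The boundary terms are bounded in $t$, and $\Delta r\ge h$. Hence $\int_{\{r\ge1\}}\|\nabla k\|^2d\nu<\infty$.

Let $o_\ell(x)=\sup\{|k(y)-k(x)|:d(x,y)\le\ell\}$ for $r(x)\ge\ell+1$. Normal coordinates on balls of radius $\ell$ are uniformly bi-Lipschitz. Morrey's inequality and the bound on $\nabla k$ therefore give
$$
o_\ell(x)^{2n}\le C_\ell\int_{B_\ell(x)}\|\nabla k\|^{2n}\le C_\ell'\int_{B_\ell(x)}\|\nabla k\|^2 .
$$
By Fubini's theorem, $o_\ell^{2n}$ is $\nu$-integrable. Consequently
\begin{equation}\label{eq:osc}
\int_{\cA_t}o_\ell\,d\nu\to0\qquad\text{for each }\ell .
\end{equation}

{\em Step 3: The variance of $k$.} We have
$$
\int_{\cA_t}k^2\,d\nu=\int_{S_pX}\int_{\cA_t}k(x)e^{-zQ_x(v)}\,dx\,d\theta(v).
$$
Replacing $k(x)$ by $k(c_v(t))$ on the right causes an error of at most $\int_{\cA_t}o_\ell k\,d\nu+C\eta(\ell)$. By \eqref{eq:osc} and \eqref{eq:cap},
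$$
\int_{\cA_t}k^2\,d\nu=\Lambda\int_{S_pX}k(c_v(t))\,d\theta(v)+o(1)=\Lambda D_0\int_{\cA_t}k\,d\nu+o(1),
$$
where the second equality uses polar coordinates and \eqref{eq:osc} with $\ell=1$. Together with \eqref{eq:first} and $\nu(\cA_t)\to\omega/D_0$, this gives $\int_{\cA_t}(k-D_0\Lambda)^2d\nu\to0$.

Finally let $\varphi$ be continuous with compact support, and let $\epsilon>0$. By the Weierstrass theorem, a linear combination of the functions $e^{-(h+j)s}$, $j\ge1$, differs from $\varphi(s)$ by at most $\epsilon e^{-(h+1)s}$. Since $\int e^{-(h+1)s}d\gamma_x$ is bounded for $r(x)\ge1$, the assertion follows.
\end{proof}

\subsection{An inequality for the spectral measure}

Let $L=-\Delta-h^2/4$, as a self-adjoint operator on $L^2(X)$. It is nonnegative, because for $\varphi\in C_c^\infty(X)$
$$
h\int\varphi^2=-2\int\varphi\langle\nabla\varphi,\nabla b_v\rangle\le2\|\varphi\|_2\|\nabla\varphi\|_2 .
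$$
Let $\mu$ be the spectral measure of $\sqrt L$ at $p$. This is a measure of polynomial growth on $[0,\infty)$. For real, rapidly decreasing $F$, the kernel of $F(\sqrt L)$ satisfies
$$
F(\sqrt L)(p,p)=\int F\,d\mu,\qquad\|F(\sqrt L)(p,\cdot)\|_2^2=\int F^2\,d\mu .
$$
We use two facts which hold on every complete manifold. First, the wave equation has unit propagation speed (see \cite{CGT}). Second, the small time expansion of the heat kernel at a fixed point is local, so that
\begin{equation}\label{eq:heat}
\int e^{-\epsilon\lambda^2}d\mu(\lambda)=(4\pi\epsilon)^{-n/2}\Big(1+\Big(\frac{\scal(p)}6+\frac{h^2}4\Big)\epsilon+O(\epsilon^2)\Big).
\end{equation}
No uniformity in $p$ is claimed or needed.

Write $\hat\psi(\lambda)=\int\psi(s)e^{-i\lambda s}ds$. Fix a real $\zeta\in C_c^\infty(\R)$ with $\zeta=1$ on $[0,2]$, and put
$$
\Gamma(\lambda)=\int\zeta(s)e^{-hs/2}e^{-i\lambda s}\,dV(s).
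$$
By Theorem \ref{thm:const}, $\Gamma$ does not depend on $p$. The horospherical waves in the next proof are familiar from the scattering theory of hyperbolic space \cite{LP}.

\begin{prop}\label{prop:spec}
For all real, even $\chi,\psi\in C_c^\infty((-1,1))$,
$$
\omega\Big(\int\chi\psi\Big)^2\le\frac{D_0}\pi\Big(\int\hat\chi^2\,d\mu+\hat\chi(0)^2\mu(\{0\})\Big)\int_\R\hat\psi^2|\Gamma|^2\,d\lambda .
$$
\end{prop}

\begin{proof}
For $T>2$ let $\chi_T(t)=\chi(t-T)+\chi(t+T)$, and let $W_T=\hat\chi_T(\sqrt L)(p,\cdot)$. Since $\hat\chi_T(\sqrt L)=\int\chi_T(t)\cos(t\sqrt L)\,dt$, the function $W_T$ is supported in $\{r\le T+1\}$. Moreover,
$$
\|W_T\|_2^2=\int4\cos^2(T\lambda)\hat\chi(\lambda)^2\,d\mu(\lambda).
$$
Averaging over $T$ shows that
\begin{equation}\label{eq:W}
\liminf_{T\to\infty}\|W_T\|_2^2\le2\int\hat\chi^2\,d\mu+2\hat\chi(0)^2\mu(\{0\}).
\end{equation}

For $v\in S_pX$, the function
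$$
u_v(t,x)=e^{-hb_v(x)/2}\,\psi(b_v(x)+T+t)
$$
solves $\partial_t^2u=\Delta u+h^2u/4$, because $b_v\in\cB$. Its even part in $t$ has initial value $u_v(0,\cdot)$ and initial velocity zero. By finite propagation speed,
$$
\int_XW_T\,u_v(0,\cdot)=\int\chi_T(t)u_v(t,p)\,dt=\int\chi\psi .
$$
Integrating over $v$ we get $\int_XW_TF_T=\omega\int\chi\psi$, where
$$
F_T(x)=\int_{S_pX}u_v(0,x)\,d\theta(v)=e^{-hr(x)/2}\int e^{-hs/2}\psi\big(s-(r(x)-T)\big)\,d\gamma_x(s).
$$
This function vanishes for $r\le T-1$. For $\tau\in[-1,1]$, the test functions $s\mapsto e^{-hs/2}\psi(s-\tau)$ on $[0,\infty)$ are supported in $[0,2]$ and depend continuously on $\tau$ in the uniform norm. Applying Proposition \ref{prop:gamma} on the pieces of a fine partition of $[-1,1]$, and then Plancherel's theorem, we obtain
\begin{align*}
\lim_{T\to\infty}\int_{\{r\le T+1\}}F_T^2&=\frac\omega{D_0}\int_{-1}^1\Big(D_0\int e^{-hs/2}\psi(s-\tau)\,dV(s)\Big)^2d\tau\\
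&\le\frac{\omega D_0}{2\pi}\int_\R\hat\psi^2|\Gamma|^2\,d\lambda .
\end{align*}
The claim now follows from the Cauchy--Schwarz inequality and \eqref{eq:W}.
\end{proof}

\subsection{A lower bound for the scalar curvature}

\begin{prop}\label{prop:scal}
The scalar curvature of $X$ is bounded below.
\end{prop}

\begin{proof}
For any $v$, the only critical point of $w=w_v$ on $\cH_v$ is $\pi v$. Indeed, at a critical point $x$ we have $\nabla b_{-v}=-\nabla b_v=:u$, as in \eqref{eq:join}. Then $w-w(x)=w_u\ge0$, so $w(x)=0$, and $x=\pi v$ by the discussion preceding \eqref{eq:Vsmall}. By \eqref{eq:proper}, $w$ is proper on $\cH_v$. The method of stationary phase therefore gives, as $\lambda\to+\infty$,
$$
\Gamma(\lambda)=\int_{\cH_v}\zeta(w)e^{-hw/2}e^{-i\lambda w}=\Big(\frac{2\pi}\lambda\Big)^{m/2}\frac{e^{-i\pi m/4}}{\sqrt{D_0}}\Big(1+\frac{i\kappa}\lambda+O(\lambda^{-2})\Big).
$$
Here $\kappa$ is real, since phase and amplitude are real. So $|\Gamma|^2$ has no correction of relative order $1/\lambda$, and
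\begin{equation}\label{eq:Gamma}
D_0|\Gamma(\lambda)|^2\le\frac{(2\pi)^m}{(1+\lambda^2)^{m/2}}\Big(1+\frac B{1+\lambda^2}\Big)\qquad(\lambda\in\R)
\end{equation}
with a constant $B>0$ which does not depend on $p$.

For $0<\epsilon\le1$ consider the two functions with Fourier transforms
$$
e^{-\epsilon\lambda^2/2}\qquad\text{and}\qquad(1+\lambda^2)^{m/2}e^{-\epsilon\lambda^2/2}.
$$
Let $\chi$ and $\psi$ be their products with a fixed even cut-off function, supported in $(-1,1)$ and equal to $1$ near $0$. The two transforms are bounded families of symbols of order $0$ and $m$. Hence the parts removed by the cut-off stay bounded in the Schwartz space as $\epsilon\to0$, and the cut-off changes each integral in Proposition \ref{prop:spec} only by $O(1)$. Here and below $O(1)$ may depend on $p$.

Put $I_j=\int_\R(1+\lambda^2)^{j/2}e^{-\epsilon\lambda^2}d\lambda$ and $E=\int e^{-\epsilon\lambda^2}d\mu$. Proposition \ref{prop:spec} and \eqref{eq:Gamma} give
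$$
\omega\Big(\frac{I_m+O(1)}{2\pi}\Big)^2\le\frac{(2\pi)^m}\pi\big(E+O(1)\big)\big(I_m+BI_{m-2}+O(1)\big).
$$
Using $x^2/y\ge2x-y$ for $y>0$, we deduce
$$
E\ge\frac\omega{2(2\pi)^n}\big(I_m-BI_{m-2}\big)-O(1).
$$
Now
$$
\frac\omega{2(2\pi)^n}I_m\ge\frac1{(2\pi)^n}\int_{\R^n}e^{-\epsilon|\xi|^2}d\xi=(4\pi\epsilon)^{-n/2}.
$$
Since $n\ge3$, we also have $I_{m-2}\le C(n)\epsilon^{1-n/2}$ and $O(1)=o(\epsilon^{1-n/2})$. Thus
$$
E\ge(4\pi\epsilon)^{-n/2}\big(1-C'(n)B\epsilon-o(\epsilon)\big).
$$
Comparison with \eqref{eq:heat} yields $\scal(p)/6+h^2/4\ge-C'(n)B$, and $p$ was arbitrary.
\end{proof}

\subsection{Bounds for $\nabla^kR$}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
By \eqref{eq:basic}, $\Ric\le0$. So $\Ric$ is bounded by Proposition \ref{prop:scal}. The injectivity radius is infinite. By Anderson's theorem \cite{An}, every point is then the centre of a harmonic chart of uniform size in which $g_{ij}(0)=\delta_{ij}$, and in which $(g_{ij})$ and its inverse $(g^{ij})$ are uniformly bounded in $C^{1,1/2}$.

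Let $u$ run through the $n(n+1)/2$ unit vectors $\partial_i$ and $(\partial_i+\partial_j)/\sqrt2$, $i<j$, at the centre. In the chart, the functions $b_u$ are uniformly bounded and satisfy
$$
g^{ij}\partial_i\partial_jb_u=h,\qquad g^{ij}\partial_ib_u\,\partial_jb_u=1 .
$$
Suppose that $g^{ij}$ is uniformly bounded in $C^{k,1/2}$ on a ball of uniform radius. By the first equation and the Schauder estimates, the $b_u$ are uniformly bounded in $C^{k+2,1/2}$ on a smaller ball. The second equations form a square linear system for the $g^{ij}$. At the centre its matrix is a fixed invertible matrix, so its inverse is uniformly bounded on a ball of uniform radius. There $g^{ij}$ is uniformly bounded in $C^{k+1,1/2}$. By induction, each derivative of the metric at the centre is uniformly bounded, and hence so is each $\nabla^kR$.
\end{proof}

\section{Proof of the equivalences}\label{sec:equiv}

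We now prove Theorem \ref{thm:equiv}. By Proposition \ref{prop:hyp}, (a) implies (c) and (e).

\subsection{Rank one is equivalent to the Anosov property}

Identify a vector in $T_vSX$ with the initial values $(J(0),J'(0))$ of the corresponding Jacobi field.

Assume (a). The graphs of $S(v)$ and $U(v)$ form continuous invariant subbundles. They are transversal since $D\ge\rho\cdot\id$. By Theorem \ref{thm:curv} and \eqref{eq:basic}, $S$ and $U$ are bounded, so on these graphs the Sasaki norm is comparable to $\|J\|$. Lemma \ref{lem:jac} now gives the exponential estimates required for (b).

Assume (b). A vector in the contracted bundle gives a Jacobi field $J$ with $J(t)\to0$ as $t\to\infty$. In particular, $J$ is orthogonal to $c_v$. Put $\xi=J'(0)-S(v)J(0)$ and $N(t)=\int_0^t(S_v^*S_v)^{-1}$. Reduction of order gives
$$
J(t)=S_v(t)\big(J(0)+N(t)\xi\big),\qquad N(t)^{-1}=S(v)-S_{v,t}'(0)\to0 .
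$$
The function $y(t)=\langle\xi,J(0)+N(t)\xi\rangle=\langle S_v^*(t)^{-1}\xi,J(t)\rangle$ satisfies
$$
y'=\|(S_v^*)^{-1}\xi\|^2\ge cy^2\qquad\text{on }[0,\infty)
$$
for some $c>0$, because $J$ is bounded there. If $\xi\ne0$, then $y$ becomes positive and blows up in finite time, which is impossible. So the contracted bundle lies in the graph of $S(v)$. Likewise, the expanded bundle lies in the graph of $U(v)$. The two graphs thus span a space of dimension $2m$, and $\det D(v)\ne0$.

\subsection{Rank one is equivalent to purely exponential volume growth}

If (a) holds, then $h>0$, and \eqref{eq:density} gives $e^{-hr}\vol B_r(p)\to\omega/(hD_0)$. This proves (d).

For a nonempty open set $\mathcal O\subset S_pX$ let $K_r(\mathcal O)=\{c_u(t):u\in\mathcal O,\ r/2\le t\le r\}$. If (a) fails, then \eqref{eq:density} and monotone convergence give
\begin{equation}\label{eq:cone}
\frac{\vol K_r(\mathcal O)}{\int_{r/2}^re^{ht}\,dt}\ge\int_{\mathcal O}\det M_u(r/2)\,d\theta(u)\to\infty\qquad(r\to\infty).
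\end{equation}
So (d) fails as well.

\subsection{Gromov hyperbolicity and visibility each imply (f)}

Let $v\in SX$. Under (c), the hypothesis of Lemma \ref{lem:delta} holds for $\tau=0$ with a constant $\delta$ independent of $x$. The same is true under (e), because one of the segments from $x$ to $c_v(\pm t)$ contains $\pi v$ or subtends an angle of at least $\pi/2$ there. Hence $d(x,\pi v)\le2\delta$ for all $x\in P_v$.

\subsection{Property (f) implies rank one}

As in \cite{Kn2,KP1}, we enclose a cone in a bundle of asymptotic geodesics, but we do so without using hyperbolicity.

Let $v$ be as in (f) and $p=\pi v$. A compact component of a locally compact Hausdorff space has a compact open neighbourhood. So $p$ lies in a compact, relatively open subset of $P_v$. Thickening it slightly, we find a compact neighbourhood $\Sigma$ of $p$ in $\cH_v$ such that $b_{-v}=w_v>0$ on $\partial\Sigma$.

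By Lemma \ref{lem:bus}(ii), there are $t_0$ and an open neighbourhood $\mathcal O$ of $-v$ in $S_pX$ such that, for $u\in\mathcal O$ and $t\ge t_0$, we have $c_u(t)\notin\Sigma$ and $d(c_u(t),\cdot)-t>0$ on $\partial\Sigma$. This function vanishes at $p$, so its minimum over $\Sigma$ is attained at an interior point $q$. The geodesic from $q$ to $c_u(t)$ is then normal to $\cH_v$. Thus $c_u(t)=\Phi^{b_v}_\tau q$ with $|\tau|=|b_v(c_u(t))|\le t$. For $r\ge2t_0$ we conclude that
$$
\vol K_r(\mathcal O)\le\area(\Sigma)\int_{-r}^re^{h\tau}d\tau\le4\area(\Sigma)\int_{r/2}^re^{h\tau}d\tau .
$$
This is incompatible with \eqref{eq:cone}, so $X$ has rank one. The proof of Theorem \ref{thm:equiv} is complete. \qed

\end{document}
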